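# Exact large-size laws for the critical endpoint and the baryon fluctuations under momentum space constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shift of the chiral critical endpoint (CEP) at large linear size $L$ is derived analytically in the mean-field quark-meson model with one condensate. It falls as $L^{-3}$ for a low-momentum cutoff and exponentially for discretized momenta. If the vacuum term is discretized with a smooth regulator, the CEP follows a damped spiral. The UV-improved vacuum sum used in recent work is shown to contain an additional term $-N_cN_fm^2/(12L^2)$, with $m$ the quark mass. This regulator artifact produces a shift of order $L^{-2}$ and enhances the condensate even for antiperiodic boundary conditions. It also spoils finite-size scaling around the infinite-volume CEP: with the constant meson mode integrated out, the baryon kurtosis there grows as $+L^4$ instead of $-L^{9/2}$. All leading shift coefficients depend only on the temperature, the chemical potential and the quark mass at the infinite-volume CEP.

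## 1. Introduction

The critical endpoint of the chiral transition is sought in fireballs a few fermi across, whereas the models that predict it are usually solved in infinite volume. A common remedy is to restrict the quark momenta, either by a low-momentum cutoff or by a grid with periodic (PBC) or antiperiodic (APBC) boundary conditions [1–5]. Kovács [1], building on [2], compared these scenarios numerically in the quark-meson model. He found that the CEP moves appreciably below $L\approx10$ fm, along a path that depends strongly on the scenario and on the vacuum term. With a UV-improved vacuum sum, the condensate grew with decreasing size even for APBC. This growth was ascribed to low-lying modes, and its absence in the NJL model to the different handling of the divergence.

The baryon fluctuations still diverge in such calculations. Kovács, Lo, Redlich and Sasaki [6] removed the divergence by integrating over the constant meson mode and obtained finite-size scaling. They found the same enhancement of the condensate and stated that discretization leaves the scaling unchanged. Wada et al. [7] extended this framework to Lee–Yang zeros, expecting discretization effects to be exponentially small. To our knowledge, no law for the shift of the CEP has been derived in any of these scenarios.

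Here we derive these laws, including their coefficients, and determine which constraints are compatible with scaling. The enhancement for APBC turns out to originate at the ultraviolet cutoff. Several of our tools are established. Poisson and proper-time representations are standard in finite-volume NJL studies [8], and oscillations with the size at finite density are known for condensates and Casimir energies [9, 10]. Sharp cutoffs are known to generate power-law size effects in scalar theories [11, 12]. The quartic zero-mode integral goes back to [13].

Sec. 2 gives the exact size dependence of the grand potential. Sec. 3 derives the path of the CEP, Sec. 4 treats the baryon fluctuations, and Sec. 5 summarizes the results and their limits.

## 2. Quark-meson model at finite volume

We take $N_f$ degenerate flavors of mass $m=g\phi$, with $\phi$ a homogeneous scalar field, and use $y=m^2$ as the field variable. With $\nu=2N_cN_f$, $E=\sqrt{p^2+y}$, $\int_p=\int d^3p/(2\pi)^3$ and quark chemical potential $\mu$, the grand potential is

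$$
\Omega=U(y)-\nu\int_pE-\nu T\int_p\sum_\pm\ln\left(1+e^{-(E\pm\mu)/T}\right). \tag{1}
$$

The second (vacuum) term is renormalized. The mesonic potential $U$ is any real-analytic function on $y>0$ that does not depend on $T$, $\mu$ or $L$. The infinite-volume vacuum term can be absorbed into $U$, so models that omit it are included. Since the renormalized potential may be unbounded at large fields, we restrict $y$ to a compact interval $I\subset(0,\infty)$.

Our only assumption is that the infinite system has an ordinary CEP, $X_c=(y_c,T_c,\mu_c)$, with $T_c,\mu_c>0$. This means that $y_c$ is an interior point of $I$, that it is the only minimizer there, and that

$$
\partial_y\Omega=\partial_y^2\Omega=\partial_y^3\Omega=0,\qquad u\equiv\tfrac16\,\partial_y^4\Omega>0. \tag{2}
$$

We write $V=L^3$, $\delta\Omega=\Omega_L-\Omega$ and $F(E)=\sum_\pm[e^{(E\pm\mu)/T}+1]^{-1}$. The quark contribution to $\partial_y\Omega$ is then $-\nu\int_p(1-F)/(2E)$.

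### 2.1 Momentum space constraints

We consider five scenarios:

- **cut**: the modes with $|p|<\pi/L$ are removed from both quark terms.
- **cut₀**: they are removed from the matter term only.
- **dis**: both terms are discretized, and the vacuum term is regulated smoothly.
- **dis₀**: only the matter term is discretized.
- **UV**: both terms are discretized, and the vacuum sum is UV-improved as in [1, 2].

The cutoff gives

$$
\partial_y\delta\Omega=\nu\int_{|p|<\pi/L}\psi(y+p^2)=\frac{\nu\pi}{6L^3}\,\psi(y)+O(L^{-5}), \tag{3}
$$

where $\psi(y)=[1-F(m)]/(2m)>0$ for cut and $\psi(y)=-F(m)/(2m)<0$ for cut₀.

For discretization, the grid has spacing $\Delta=2\pi/L$. We set $\eta=+1$ for PBC and $\eta=-1$ for APBC. For a smooth, rapidly decreasing kernel $H$, Poisson summation gives

$$
\frac1V\sum_pH-\int_pH=\sum_{l\in\mathbb Z^3\setminus\{0\}}s_l\,\hat H(lL),\qquad s_l=\eta^{\,l_1+l_2+l_3}, \tag{4}
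$$

with $\hat H(x)=\int_pe^{ip\cdot x}H$. Below we write $r=|l|L$.

### 2.2 The discretized vacuum term

The vacuum kernel $H=1/(2E)$ needs a regulator. Let $\chi$ be any smooth function of compact support that equals one near the origin. Let $B_\Lambda=[-\Lambda,\Lambda]^3$ be a union of grid cells, each centered on a mode. The UV improvement of [1, 2] sums over $B_\Lambda$ and integrates over its complement, with $\Lambda$ so large that the result has converged. The subtracted vacuum term in Eq. (14) of [6] is the same prescription when its cutoff is this cube.

**The two regulators have different limits.** At fixed $L$, and for both boundary conditions,

$$
\lim_{\Lambda\to\infty}\Big[\frac1V\sum_p-\int_p\Big]H\,\chi(p/\Lambda)=G_L(y)\equiv\sum_{l\ne0}s_l\frac{mK_1(mr)}{4\pi^2r}, \tag{5}
$$

$$
\lim_{\Lambda\to\infty}\Big[\frac1V\sum_{p\in B_\Lambda}-\int_{p\in B_\Lambda}\Big]H=G_L(y)+\frac1{24L^2}, \tag{6}
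$$

where $K_n$ denotes the modified Bessel function.

To prove (5), apply (4) to $H_1=H\chi(p/\Lambda)$. The remainder $H_2=H-H_1$ is supported at $|p|\gtrsim\Lambda$, where its fourth derivatives are $O(|p|^{-5})$. Hence $(\nabla^2)^2H_2$ has $L^1$ norm $O(\Lambda^{-2})$, and $|\hat H_1-\hat H|\le c\Lambda^{-2}r^{-4}$ for $r>0$. This bound is summable over $l$. Since $\hat H=mK_1(mr)/(4\pi^2r)$, Eq. (5) follows.

To prove (6), choose $\chi$ supported in the unit ball. Then $H_1$ vanishes outside $B_\Lambda$ and contributes $G_L$. For $H_2$, Taylor expansion around the center $p_0$ of a cell gives

$$
\Delta^3H_2(p_0)-\int_{\rm cell}d^3p\,H_2=-\frac{\Delta^2}{24}\int_{\rm cell}d^3p\,\nabla^2H_2+O(\Delta^7\Lambda^{-5}). \tag{7}
$$

There are $(2\Lambda/\Delta)^3$ cells, so the remainders add up to $O(\Delta^4\Lambda^{-2})$. The leading terms add up to a flux through the surface of the cube, where $H_2=H$:

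$$
\oint dS\;n\cdot\nabla H=-\frac12\oint dS\,\frac{n\cdot p}{E^3}=-2\pi+O(\Lambda^{-2}).
$$

The contribution of $H_2$ therefore tends to $(2\pi)^{-3}\,2\pi\Delta^2/24=1/(24L^2)$, which proves (6). Both limits are uniform for complex $y$ near $I$, so they may be differentiated in $y$.

The extra term in (6) comes entirely from the surface $|p|\sim\Lambda$. It is independent of the mass and of the boundary condition. It does not vanish as $\Lambda\to\infty$, so a convergence test cannot reveal it. No $L$-independent counterterm can remove it either. It is thus an artifact of the sharp boundary, equivalent to lowering the mesonic mass-squared parameter by $\nu g^2/(12L^2)$.

The vacuum and matter terms can now be combined. With $\omega_j=(2j+1)\pi T$,

$$
\frac{1-F}{2E}=T\sum_{j\in\mathbb Z}\frac1{p^2+Q_j^2},\qquad Q_j=\sqrt{y+(\omega_j-i\mu)^2},\quad{\rm Re}\,Q_j>0 .
$$

We apply (5) to the vacuum part and (4) to the matter part. The transform of $1/(p^2+Q^2)$ is $e^{-Qr}/(4\pi r)$, so for every $L$

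$$
\partial_y\delta\Omega_{\rm dis}=-\nu T\sum_j\sum_{l\ne0}s_l\frac{e^{-Q_jr}}{4\pi r}, \tag{8}
$$

$$
\partial_y\delta\Omega_{{\rm dis}_0}=\partial_y\delta\Omega_{\rm dis}+\nu G_L,\qquad
\partial_y\delta\Omega_{\rm UV}=\partial_y\delta\Omega_{\rm dis}-\frac{\nu}{24L^2}. \tag{9}
$$

Separating $Q_j^2$ into real and imaginary parts shows that $\kappa_j={\rm Re}\,Q_j$ satisfies

$$
\omega_j^2=\kappa_j^2\left(1-\frac{m^2}{\kappa_j^2+\mu^2}\right). \tag{10}
$$

The right side increases with $\kappa_j$ wherever it is positive. Thus $\kappa_j$ increases strictly with $|\omega_j|$, and $\kappa_j\ge|\omega_j|$. In particular, the series (8) and all its derivatives converge absolutely.

## 3. Size dependence of the phase diagram

Two facts are used in every scenario. The first is a standard comparison argument, valid at any size. If $\partial_y\Omega_{L'}>\partial_y\Omega_L$ on $I$, then no minimizer $y'$ of $\Omega_{L'}$ exceeds a minimizer $y$ of $\Omega_L$. Otherwise we would have $\Omega_{L'}(y')-\Omega_{L'}(y)>\Omega_L(y')-\Omega_L(y)\ge0$, a contradiction.

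The second is the response of the CEP to a small change of the potential. Absorbing the vacuum term into $\tilde U$ and writing $p=\sqrt{E^2-y}$, we have

$$
\partial_y\Omega=\tilde U'+\frac{\nu}{4\pi^2}\int_m^\infty dE\,pF,\qquad
\partial_y^2\Omega=\tilde U''-\frac{\nu}{8\pi^2}\int_m^\infty dE\,\frac Fp. \tag{11}
$$

For $\mu>0$ one has $\partial_\mu F>0$. Let $N=\int_m^\infty dE\,\partial_\mu F/p$, and let $\langle\cdot\rangle$ be the average with weight $\partial_\mu F/(Np)$. With $\epsilon=E/T$ and $\hat\mu=\mu/T$, direct differentiation gives

$$
R\equiv\frac{\partial_TF}{\partial_\mu F}=\frac{\epsilon\coth(\epsilon/2)+(\cosh\hat\mu-1)\,\epsilon\coth\epsilon}{\sinh\hat\mu}-\hat\mu . \tag{12}
$$

Both $R$ and $p^2$ increase strictly with $E$. Chebyshev's integral inequality therefore gives

$$
\Xi\equiv\langle p^2R\rangle-\langle p^2\rangle\langle R\rangle>0. \tag{13}
$$

We also have $N\langle p^2R\rangle=\int dE\,p\,\partial_TF>0$. Indeed, the antiquark part of $\partial_TF$ is positive. The quark part is odd around $E=\mu$ and positive above it, and it multiplies $p$, which is nondecreasing when extended by zero below threshold. From now on, all these quantities are evaluated at $X_c$.

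Consider the map $\mathcal G=(\partial_y\Omega,\partial_y^2\Omega,\partial_y^3\Omega)$ of the variables $(y,T,\mu)$. The first column of its Jacobian $M$ at $X_c$ is $(0,0,6u)$. By (11),

$$
|\det M|=6u\,\frac{(\nu N)^2\,\Xi}{32\pi^4}\ne0,
$$

so no transversality assumption is needed.

In all five scenarios, $\delta\mathcal G=\mathcal G_L-\mathcal G$ and its gradient tend to zero near $X_c$. For large $L$, the map $X\mapsto X-M^{-1}\mathcal G_L(X)$ is then a contraction of a fixed small ball. It has a unique fixed point $X_L$, with $|X_L-X_c|\le c|\delta\mathcal G(X_c)|$. This point is the finite-size CEP. It is the global minimum on $I$, because $\partial_y^4\Omega_L>0$ nearby and the potential converges uniformly elsewhere.

Let $\varepsilon_L$ bound $\delta\mathcal G$ and its gradient within a distance $1/L$ of $X_c$. Since $L\varepsilon_L\to0$ in every scenario, this region contains $X_L$, and Taylor expansion gives

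$$
M(X_L-X_c)=-\delta\mathcal G(X_c)+O(\varepsilon_L^2).
$$

Write $a_n=\partial_y^n\delta\Omega(X_c)$. Up to $O(\varepsilon_L^2)$, the first two rows read

$$
\delta_\perp\equiv\langle p^2\rangle\delta\mu+\langle p^2R\rangle\delta T=-\frac{4\pi^2a_1}{\nu N},\qquad
\delta_\parallel\equiv\delta\mu+\langle R\rangle\delta T=\frac{8\pi^2a_2}{\nu N}. \tag{14}
$$

The line $\delta_\perp=0$ is the tangent of the phase boundary. Solving (14), we obtain

$$
\delta T=-\frac{4\pi^2}{\nu N\Xi}\left(a_1+2\langle p^2\rangle a_2\right),\qquad
\delta\mu=\frac{4\pi^2}{\nu N\Xi}\left(\langle R\rangle a_1+2\langle p^2R\rangle a_2\right). \tag{15}
$$

Since $a_n\propto\nu$, **the leading shift depends only on $T_c$, $\mu_c$ and $m_c=\sqrt{y_c}$**. The mesonic potential enters only through these three numbers. This is a precise large-size version of the model independence observed in [1].

### Low-momentum cutoff

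By (3), lowering $L$ raises $\partial_y\Omega_L$ for cut and lowers it for cut₀. The comparison argument then shows that, for all $L$, $T>0$ and $\mu$, shrinking the system never increases the condensate for cut and never decreases it for cut₀. The opposite trends seen in [1] therefore hold for every mesonic potential.

Inserting (3) into (15) gives

$$
\begin{aligned}
\delta T&=-\frac{2\pi^3}{3N\Xi L^3}\left(\psi+2\langle p^2\rangle\psi'\right)+O(L^{-5}),\\
\delta\mu&=\frac{2\pi^3}{3N\Xi L^3}\left(\langle R\rangle\psi+2\langle p^2R\rangle\psi'\right)+O(L^{-5}).
\end{aligned}\tag{16}
$$

The exponent is exactly three, because $\delta_\perp\propto\psi\neq0$.

For cut, the CEP moves to lower temperature whenever $\mu_c\ge\max(m_c,2T_c)$. To see this, put $\epsilon=m/T$, so that $\psi=\sinh\epsilon/[2m(\cosh\epsilon+\cosh\hat\mu)]$. The condition $\psi'\ge0$ is equivalent to

$$
\cosh\hat\mu\ge B(\epsilon)\equiv\frac{\sinh\epsilon\cosh\epsilon-\epsilon}{\epsilon\cosh\epsilon-\sinh\epsilon}.
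$$

The coefficients of $\epsilon^{2n+1}$ in the numerator and denominator have the increasing ratio $4^n/(2n)$, so $B$ is increasing. For $\epsilon\ge2$ we have $B\le\sinh\epsilon/(\epsilon-1)<\cosh\epsilon$. Hence $B(\epsilon)<\cosh\max(\epsilon,2)\le\cosh\hat\mu$, and (16) gives $\delta T<0$.

For cut₀, $F'(m)<0$ implies $\psi'>-\psi/(2m^2)$. Thus $\delta T<0$ whenever $\langle p^2\rangle\ge m_c^2$.

### Momentum discretization

At $\mu=0$, Eq. (8) has the proper-time form

$$
\partial_y\delta\Omega_{\rm dis}=-\nu T\sum_j\int_0^\infty\frac{d\tau\,e^{-\tau(y+\omega_j^2)}}{(4\pi\tau)^{3/2}}\left[\vartheta_\eta(q)^3-1\right], \tag{17}
$$

with $q=e^{-L^2/4\tau}$ and $\vartheta_\eta=\sum_{n\in\mathbb Z}\eta^nq^{n^2}$. At $T=0$, the sum $T\sum_j$ becomes $\int d\omega/2\pi$. The function $\vartheta_+$ increases with $q$, whereas $\vartheta_-=\prod_{n\ge1}(1-q^{2n})(1-q^{2n-1})^2$ is positive and decreases. With a smooth regulator, shrinking an antiperiodic box therefore never increases the condensate at $\mu=0$, and shrinking a periodic box never decreases it.

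In the UV scenario, by contrast, the term $-\nu/(24L^2)$ dominates (9) at large $L$ and enhances the condensate for both boundary conditions. For APBC in the vacuum, (17) shows that $L^2G_L$ increases monotonically with $mL$ and tends to zero. Its massless value is $-2.5194/(4\pi^2)=-0.0638$, from the known lattice sum $\sum_{l\neq0}s_l/|l|^2$ [14]. The right side of (6) therefore changes sign exactly once. This is the pattern reported in [1, 6]: enhancement for APBC, except in very small boxes.

Eq. (6) can be checked by hand in this massless case. With only the eight innermost modes, $L^2$ times the bracketed difference is already

$$
\frac4{\sqrt3\,\pi}-\frac{12\ln(2+\sqrt3)-2\pi}{4\pi}=-0.0225 .
$$

The predicted limit is $-0.0638+1/24=-0.0221$.

We now turn to the CEP. In the **UV** scenario, $a_1=-\nu/(24L^2)$ and $a_2=0$, up to exponentially small terms. For both boundary conditions,

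$$
\delta T=\frac{\pi^2}{6N\Xi L^2}+O(L^{-4}),\qquad
\delta\mu=-\frac{\pi^2\langle R\rangle}{6N\Xi L^2}+O(L^{-4}). \tag{18}
$$

The artifact always raises the critical temperature. At large $L$ its effect exceeds that of every other scenario.

In the **dis** scenario, write

$$
Q\equiv\sqrt{m_c^2+(\pi T_c-i\mu_c)^2}=\kappa-ik=|Q|e^{-i\theta}.
$$

Here $\kappa\ge\pi T_c$, $k=\pi T_c\mu_c/\kappa>0$ and $0<\theta<\pi/2$. The leading terms of (8) come from $j=0,-1$ and the six vectors with $|l|=1$:

$$
a_1\simeq-\frac{3\eta\nu T_c}{\pi L}\,{\rm Re}\,e^{-QL},\qquad
a_2\simeq\frac{3\eta\nu T_c}{2\pi}\,{\rm Re}\,\frac{e^{-QL}}Q .
$$

All other terms are $O(e^{-\kappa'L})$ for any $\kappa'$ with $\kappa<\kappa'<\min(\sqrt2\kappa,\kappa_1)$. So is $\varepsilon_L^2$, since $\varepsilon_L$ is at most a power of $L$ times $e^{-\kappa L}$. Eq. (14) gives

$$
\begin{pmatrix}L\,\delta_\perp\\|Q|\,\delta_\parallel\end{pmatrix}
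=\frac{12\pi\eta T_c}{N}\,e^{-\kappa L}\begin{pmatrix}\cos kL\\\cos(kL+\theta)\end{pmatrix}+O(e^{-\kappa'L}). \tag{19}
$$

Since $\sin\theta\ne0$, the last vector traces a nondegenerate ellipse. **The CEP therefore winds infinitely often around its infinite-volume position**, with asymptotic period $2\pi/k$ in $L$. The paths for PBC and APBC are opposite at leading order. The damping length is at most $1/(\pi T_c)$, so the winding is strongly damped for a high-lying CEP. For example, $T_c=121.5$ MeV (set C of [6]) gives $e^{-\kappa L}<5\times10^{-9}$ at $L=10$ fm.

In the **dis₀** scenario, the term $\nu G_L$ in (9) competes with the spiral. By (10), $m_c<\kappa$ holds exactly when

$$
\frac1{(\pi T_c)^2}<\frac1{m_c^2}+\frac1{\mu_c^2}. \tag{20}
$$

If the reverse strict inequality holds, (19) remains valid, with $\kappa'<m_c$ in addition.

If (20) holds, $G_L$ dominates. Then $a_2\simeq-3\eta\nu K_0(m_cL)/(4\pi^2)$ and $a_1/a_2=O(1/L)$, so

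$$
\begin{pmatrix}\delta T\\\delta\mu\end{pmatrix}
=\frac{6\eta K_0(m_cL)}{N\Xi}\left[\begin{pmatrix}\langle p^2\rangle\\-\langle p^2R\rangle\end{pmatrix}+O(1/L)\right]. \tag{21}
$$

The CEP now slides along the phase boundary. It moves to higher $T$ and lower $\mu$ for PBC, and in the opposite direction for APBC, in line with the trends found in [1]. Condition (20) holds whenever $\mu_c\le\pi T_c$, which covers all four parameter sets of [6].

### More flavors and the Polyakov loop

The rates extend to further mean fields under additional assumptions. Suppose that all quark masses are positive, that the Polyakov variables satisfy $\Phi,\bar\Phi>0$, and that the Hessian in the additional fields is invertible. These fields can then be eliminated by their field equations. Suppose also that the Jacobian $M$ of the reduced potential is invertible, so that the contraction argument applies.

Eqs. (5) and (6) hold flavor by flavor, and the artifact becomes $-N_c\sum_fm_f^2/(12L^2)$. The cutoff correction remains $O(L^{-3})$. The polynomial $1+3\Phi x+3\bar\Phi x^2+x^3$ has no zero for $x\ge0$, so the matter kernel is analytic in a strip around real momenta and (4) is exponentially small. The shifts are thus $O(L^{-2})$ for UV, $O(L^{-3})$ for the cutoff, and exponentially small otherwise. We make no claim about their signs in these models.

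## 4. Baryon number fluctuations

We return to one condensate and, following [6], integrate over its constant mode:

$$
Z_L=\int_{g^2\phi^2\in I,\ \phi>0}d\phi\;e^{-V\Omega_L/T},\qquad C_n=(T\partial_\mu)^n\ln Z_L . \tag{22}
$$

The baryon number cumulants are $3^{-n}C_n$. We set $b=\partial_\mu\partial_y\Omega=\nu N\langle p^2\rangle/(4\pi^2)>0$ and denote by $c_n$ the cumulants of the weight $e^{-w^4/4}$. In particular, $c_2=2\Gamma(3/4)/\Gamma(1/4)$ and $c_4=1-3c_2^2$. There are two cases as $L\to\infty$.

**(a)** At the shifted point $(T_c+\delta T,\mu_c+\delta\mu)$ in every scenario, and at $(T_c,\mu_c)$ in every scenario except UV,

$$
C_n=(bV)^n\Big(\frac{T_c}{uV}\Big)^{n/4}[c_n+o(1)]\quad(n\ge2),\qquad
\frac{C_4}{C_2}\simeq-0.549\,b^2\sqrt{\frac{T_c}u}\;L^{9/2}. \tag{23}
$$

**(b)** At $(T_c,\mu_c)$ in the UV scenario, with $h=\nu/(24L^2)$,

$$
C_2\simeq\frac{VT_cb^2}{3(uh^2)^{1/3}},\qquad
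\frac{C_3}{C_2}\simeq\frac23\frac{T_cb}h,\qquad
\frac{C_4}{C_2}\simeq\frac{10}9\Big(\frac{T_cb}h\Big)^2=640\Big(\frac{T_cb}\nu\Big)^2L^4 . \tag{24}
$$

To derive both, let $(y_*,T_*,\mu_*)$ be $X_c$ or $X_L$, as appropriate. Choose the field scale $\ell=(T_*/uV)^{1/4}$ in case (a) and $\ell=(h/u)^{1/3}$ in case (b). Substitute $y=y_*+\ell w$ and $\mu=\mu_*-u\ell^3z/b$, with complex $z$, and define

$$
W_L(w,z)=\frac{\Omega_L(y;\mu)-\Omega_L(y_*;\mu)}{u\ell^4},\qquad A=\frac{Vu\ell^4}{T_*}.
$$

The subtracted term is analytic in $\mu$ and adds only $O(V)$ to each $C_n$, which is subleading for $n\geq2$. What remains is $\int dw\,\rho\,e^{-AW_L}$. The Jacobian $\rho$ is normalized to tend to one at fixed $w$, and it is uniformly bounded.

At $X_c$, Taylor expansion gives, on compact sets of complex $w$ and $z$,

$$
W_L=\frac{w^4}4-\Big(z-\frac{a_1}{u\ell^3}\Big)w+O\!\left(\ell+\frac{\zeta_L}{\ell^2}\right). \tag{25}
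$$

Here $\zeta_L$ bounds $\partial_y\delta\Omega$ on a complex neighborhood of $I\times\{\mu_c\}$. In case (a), $\zeta_L=O(L^{-3})$ and $\ell^3\propto L^{-9/4}$, so $W_L\to w^4/4-zw$. The same limit holds at $X_L$, where the first three $y$-derivatives vanish exactly. In case (b), $\zeta_L=O(\ell^3)$ and $a_1/(u\ell^3)\to-1$, so $W_L\to w^4/4-(1+z)w$.

The tails are controlled as follows. By (2) and the uniqueness of the minimum, $\Omega(y)-\Omega(y_c)\ge c(y-y_c)^4$ on $I$. The same bound holds for $\Omega_L$ around $X_L$, uniformly in $L$. All remaining terms have $y$-derivative $O(\ell^3)$. On the whole integration range, and for $|z|\le1$, we therefore have

$$
{\rm Re}\,W_L\ge c'w^4-c''|w|. \tag{26}
$$

In case (a), $A=1$. By (26) and dominated convergence, the integral tends to $\int dw\,e^{-w^4/4+zw}$, uniformly in $z$. Cauchy's formula gives convergence of all derivatives of its logarithm at $z=0$. Since $T\partial_\mu=-bV\ell\,\partial_z$ and the odd $c_n$ vanish, (23) follows.

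In case (b), $A\propto L^{1/3}\to\infty$. At $z=0$, the limiting exponent has a single real minimum, at $w=1$, with curvature 3. Choose a disk around it on which ${\rm Re}\,\partial_w^2W_L>1$ for large $L$. For $z$ in a small fixed disk, $W_L$ has exactly one saddle there, and it tends to $(1+z)^{1/3}$.

Replace a short real segment around $w=1$ by a horizontal segment through this saddle and two vertical connecting pieces. On the horizontal segment, ${\rm Re}\,W_L$ is strictly convex, with its minimum at the saddle. On the rest of the contour it exceeds that minimum by a fixed amount, by (25) and (26), provided the $z$-disk is small enough. The Gaussian saddle-point formula thus holds uniformly in $z$. The integral has no zeros in the disk, and

$$
\frac1A\ln\int dw\,\rho\,e^{-AW_L}\longrightarrow\frac34(1+z)^{4/3}
$$

uniformly, hence with all derivatives. The second, third and fourth derivatives at $z=0$ are $1/3$, $-2/9$ and $10/27$. With $T\partial_\mu=-(T_cb/h)\,\partial_z$, this proves (24).

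The difference between the two cases has a simple origin. The zero mode rounds the transition over a window of width $L^{-9/4}$ across the phase boundary. Shifts of order $L^{-3}$ or smaller stay inside this window, whereas a shift of order $L^{-2}$ leaves it. The statement of [6] that discretization preserves the scaling is therefore valid for dis and dis₀. For UV it requires centering the scaling variables on the size-dependent CEP. The ratio of the shift to the window grows only as $L^{1/4}$, so the violation could be missed over a limited range of sizes.

The proof of (b) works for either sign of $h\propto L^{-2}$, with $\ell$ the real cube root. It therefore also covers the gradient ansatz $c\phi^2/(2L^2)$ of [6], for which $h=-c/(2g^2L^2)$.

## 5. Conclusion

We have determined the large-size path of the CEP and the critical baryon cumulants for five momentum space constraints, with an arbitrary mesonic potential for one condensate. The kurtosis in the table is evaluated at the infinite-volume CEP, with the zero mode integrated out.

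| Scenario | Shift of the CEP | $C_4/C_2$ |
|---|---|---|
| cut, cut₀ | $L^{-3}$, Eq. (16) | $\propto-L^{9/2}$ |
| dis | spiral, $e^{-\kappa L}$, Eq. (19) | $\propto-L^{9/2}$ |
| dis₀, $m_c>\kappa$ | spiral, $e^{-\kappa L}$, Eq. (19) | $\propto-L^{9/2}$ |
| dis₀, $m_c<\kappa$ | $K_0(m_cL)$, Eq. (21) | $\propto-L^{9/2}$ |
| UV | $L^{-2}$, Eq. (18) | $\propto+L^4$ |

The last row is a regulator artifact. Existing calculations can remove it by adding $N_c\sum_fm_f^2/(12L^2)$ to the UV-improved potential, or by using Eq. (5) directly.

The formulas for the potential and the monotonicity statements hold at every size. The laws for the CEP and the cumulants are asymptotic, and they do not describe the interchange of critical points found in small boxes [1]. Our comparison with [1, 6] rests on the prescriptions described there, and we have not repeated their numerical calculations. Nonzero meson modes and physical boundaries are not included and are expected to change the exponents.
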